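\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Int}{int}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\vp{\varphi}

\begin{document}

\title[Recognizing the Menger sponge]{Recognizing the Menger sponge and the Sierpi\'nski carpet among self-affine sponges}
\author{Claude}
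\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homeomorphism problem for Sierpi\'nski sponges, the analogues in $\R^d$ of generalized Sierpi\'nski carpets. We give algorithms which decide, from the digit set, whether a sponge in $\R^3$ is homeomorphic to the Menger sponge, and whether a sponge in any $\R^d$ is homeomorphic to the standard Sierpi\'nski carpet.

The proof rests on three criteria, each valid in every dimension: (1) for a sponge to have topological dimension $d-1$, (2) for a connected sponge to have local cut points, (3) for a connected sponge without local cut points to embed in the plane. The recognition results cover Bara\'nski sponges as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite family of contractions of $\R^d$ is called an iterated function system (IFS). By Hutchinson~\cite{Hut81}, it determines a unique non-empty compact set, its \emph{attractor}, which is the union of its own images under the family. One would like to read the topology of the attractor from the finite data defining it. Hata~\cite{Hat85} did this for connectedness: the attractor is connected exactly when the intersection graph of these images is connected, and it is then a \emph{Peano continuum}, that is, a compact, connected, locally connected metric space.

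It is much harder to identify an attractor up to homeomorphism. The two basic models are the Sierpi\'nski carpet and the Menger sponge, which are universal for plane curves and for all curves, respectively. We call a space \emph{planar} if it embeds in $\R^2$, and we write $\dim$ for the topological dimension. A \emph{local cut point} is a point whose removal disconnects one of its connected neighborhoods.

\begin{theorem}[\cite{Why58,And58}]\label{thm:WA}
A metric space is homeomorphic to the standard Sierpi\'nski carpet (resp. to the Menger sponge) if and only if it is a one-dimensional Peano continuum without local cut points which is planar (resp. which has no non-empty planar open subset).
\end{theorem}

We consider the following attractors. Let $d\ge2$, let $N_1,\dots,N_d\geq 2$ be integers, and put
\[
A=\operatorname{diag}(N_1,\dots,N_d),\qquad N=\max_l N_l,\qquad \N=\prod_{l=1}^d\{0,\dots,N_l-1\}.
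\]
Choose a digit set $\D\subset\N$ with $1<|\D|<|\N|$, and let $\vp_i(x)=A^{-1}(x+i)$. The attractor $F=F(A,\D)$ of $\{\vp_i:i\in\D\}$ is called a \emph{Sierpi\'nski sponge}, or just a \emph{sponge}. It is the decreasing intersection of the sets $Q_0=[0,1]^d$ and $Q_n=\bigcup_{i\in\D}\vp_i(Q_{n-1})$. When all $N_l$ are equal, $F$ is known as a \emph{fractal cube}. If also $d=2$, it is a \emph{fractal square} or \emph{generalized Sierpi\'nski carpet} (GSC).

Much is known about GSCs; see the survey~\cite{LR25}. Dai, Luo, Ruan, Wang and Xiao~\cite{DLRWX} characterized those homeomorphic to the standard carpet, and Ruan, Wang and Xiao~\cite{RWX} reduced that characterization to a finite check. Lau, Luo and Rao~\cite{LLR13} classified GSCs by means of the complement of $F+\Z^2$. For $d\ge3$, connectedness can be tested on $Q_{d+1}$ \cite[Theorem 1.12]{DLRWX}, and dendrites are studied in~\cite{TD24}. However, the classification of~\cite{LLR13} depends on plane topology and fails in $\R^3$ \cite{DT20}. In the wider setting of spaces generated by automata, Bandt~\cite{Ban25} asks whether the dimension can be determined at a finite level.

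For a connected GSC, planarity and one-dimensionality are automatic, and only local cut points have to be examined. In $\R^3$ all three conditions are in question. Our main result settles the three-dimensional problem.

\begin{theorem}\label{thm:main}
There are algorithms which, given $A$ and $\D$, decide
\begin{enumerate}
\item for $d=3$, whether $F(A,\D)$ is homeomorphic to the Menger sponge;
\item for any $d$, whether $F(A,\D)$ is homeomorphic to the standard Sierpi\'nski carpet.
\end{enumerate}
\end{theorem}

To state the criteria behind this theorem, we fix some notation.
\begin{enumerate}
\item $\|\cdot\|$ is the maximum norm, $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis, and $I_r=[-r,r+1]^d$.
\item A word $u=i_1\cdots i_n\in\D^n$ has length $|u|=n\ge0$. We write $u\prec w$ if $u$ is a prefix of $w$ (possibly $u=w$), and we call the words $ui$, $i\in\D$, the \emph{children} of $u$.
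\item $\vp_u=\vp_{i_1}\circ\cdots\circ\vp_{i_n}$, and $F_u=\vp_u(F)$ is a \emph{cell} of level $n$. Thus $\vp_u(x)=A^{-n}(x+a(u))$, where $a(u)=\sum_k A^{n-k}i_k$.
\item For $|u|=|v|$, put $\delta(u,v)=a(v)-a(u)$. Then $\vp_u^{-1}(F_v)=F+\delta(u,v)$ and
\begin{equation}\label{eq:delta}
\delta(ui,vj)=A\,\delta(u,v)+j-i.
\end{equation}
\item $B_r(u)=\{v\in\D^{|u|}:\|\delta(u,v)\|\le r\}$.
\item For $|u|=|v|$, we write $u\sim v$ if $F_u\cap F_v\ne\varnothing$. The \emph{Hata graph} $\Gamma_n$ has vertex set $\D^n$, with distinct $u,v$ joined when $u\sim v$.
\end{enumerate}
Note that $u\sim v$ if and only if $\delta(u,v)$ belongs to $\E=\{e\in\Z^d:F\cap(F+e)\neq\varnothing\}$. By compactness, $\E$ is the largest subset of $\{-1,0,1\}^d$ in which every $e$ has a successor of the form $Ae+j-i$ with $i,j\in\D$. So $\E$ and the graphs $\Gamma_n$ can be computed (see also \cite[Section 6]{DLRWX}).

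The first criterion extends the theory of~\cite{LLR13} to all dimensions.

\begin{theorem}\label{thm:dim}
Let $F$ be a sponge in $\R^d$ and let $U=\R^d\setminus(F+\Z^d)$. There is a subspace $W\subset\R^d$, spanned by integer eigenvectors of $A$, with the following properties:
\begin{enumerate}
\item two points of $U$ whose difference lies in $W$ belong to the same component of $U$;
\item each component of $U$ lies within distance $\det A$ of a translate of $W$.
\end{enumerate}
Moreover,
\[
\dim F\le d-2\iff U\text{ is connected}\iff W=\R^d,
\]
and it is decidable whether these conditions hold.
\end{theorem}

\begin{example}
Let $d=3$ and $N_1=N_2=N_3=3$. For the Menger sponge, the three tunnels through the unit cube give $W=\R^3$. If only the digit $(1,1,1)$ is removed from $\N$, then $W=\{0\}$. If the three digits $(1,1,k)$ are removed, then $W=\R\mathbf e_3$. If the eight digits $(i,j,1)\neq(1,1,1)$ are removed, then $W=\R\mathbf e_1+\R\mathbf e_2$. Cavities, tubes and planes as in these three cases are the only obstacles to $\dim F\le1$ in $\R^3$; see Remark~\ref{rem:walls}.
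\end{example}

The second criterion concerns the effect of deleting a small block of cells from a larger one.

\begin{definition}
The \emph{ring cells} of a word $u$ are the cells $F_v$ with $v\in B_2(u)\setminus B_1(u)$. Let $S(u)=\bigcup_{v\in B_2(u)}F_v$. For $u\prec w$, let $Y(u,w)$ be the union of the cells $F_v$ such that $|v|=|w|$, $v\notin B_1(w)$, and $v$ has a prefix in $B_2(u)$. We say that $w$ \emph{cuts} $u$ if two ring cells of $u$ lie in one component of $S(u)$ but in different components of $Y(u,w)$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $k_d=(5^d+2)^{5^d}$. A connected sponge in $\R^d$ has a local cut point if and only if there are words $u\prec w$ with $|u|<2^{5^d}$ and $|w|=|u|+k_d$ such that $w$ cuts $u$.
\end{theorem}

The third criterion uses linear equations over $\mathbb F_2$. They are a form of the van Kampen--Hanani--Tutte equations for graphs \cite{vK33,Tut70}; for Peano continua, compare the deleted product criterion of Skopenkov~\cite{Sko98}.

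\begin{definition}
The \emph{$n$-th crossing system} of $F$ has unknowns $\kappa(u,v)$ and $\mu(u,u';v)$ in $\mathbb F_2$, indexed by words of length $n$. Its equations are
\begin{equation}\label{eq:C1}
\kappa(u,v)+\kappa(v,u)=1
\end{equation}
whenever $u\not\sim v$, and
\begin{equation}\label{eq:C2}
\begin{split}
&\mu(u,u';v)+\mu(u,u';v')+\mu(v,v';u)+\mu(v,v';u')\\
&\qquad=\kappa(u,v)+\kappa(u,v')+\kappa(u',v)+\kappa(u',v')
\end{split}
\end{equation}
whenever $u\sim u'$, $v\sim v'$ and $(F_u\cup F_{u'})\cap(F_v\cup F_{v'})=\varnothing$.

An \emph{automatic solution} is a pair of functions $\kappa,\mu$ which solves these systems for all $n$ and is computed by finite automata. Here an automaton reads the words in parallel from left to right, and its output depends only on its final state.
\end{definition}

\begin{theorem}\label{thm:planar}
For a connected sponge $F$ without local cut points, the following are equivalent:
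\begin{enumerate}
\item $F$ is planar;
\item every crossing system of $F$ has a solution;
\item there is an automatic solution.
\end{enumerate}
It is decidable whether these conditions hold.
\end{theorem}

The main point is that (1) implies (3). An embedding of $F$ in the plane need not respect the self-affine structure. However, the absence of local cut points makes each local configuration of cells embed in the sphere in only one way. It follows that the parity with which two nearby points turn around each other depends on a bounded amount of information, which a finite automaton can carry.

For $d\geq4$ we need one more test.

\begin{proposition}\label{prop:carpet}
Given a connected planar sponge without local cut points, it is decidable whether it has dimension one.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first test the connectedness of $\Gamma_1$, and then test for local cut points by Theorem~\ref{thm:local}. If $F$ is disconnected or has a local cut point, both answers are negative. Otherwise $F$ is a non-degenerate Peano continuum without local cut points, and Theorem~\ref{thm:planar} tells us whether it is planar.

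If $F$ is planar, it is not the Menger sponge. By Theorem~\ref{thm:WA}, it is a Sierpi\'nski carpet exactly when $\dim F=1$, and Proposition~\ref{prop:carpet} decides this.

If $F$ is not planar, it is not a Sierpi\'nski carpet. Every non-empty open subset of $F$ contains a cell, which is a copy of $F$, so no such subset is planar. (Kapovich and Kleiner~\cite{KK00} use the same dichotomy for boundaries of groups.) Hence $F$ is homeomorphic to the Menger sponge exactly when $\dim F=1$. For $d=3$, Theorem~\ref{thm:dim} decides this.
\end{proof}

Sections 2, 3 and 4 contain the proofs of Theorems~\ref{thm:dim}, \ref{thm:local} and~\ref{thm:planar}, in that order. Proposition~\ref{prop:carpet} is proved in Section 5. In Section 6 we pass to Bara\'nski sponges and record what the method does not give.

\section{Topological dimension of sponges}

In this section $F$ need not be connected. Put $H=F+\Z^d$ and $U=\R^d\setminus H$. The set $H$ is closed and has Lebesgue measure zero, and $\dim H=\dim F$ by the countable sum theorem. Since $AF=F+\D$, we have $AH\subset H$. Thus $U$ is open and dense, and
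\begin{equation}\label{eq:U}
U+\Z^d=U,\qquad A^{-1}U\subset U.
\end{equation}
We use the following classical result.

\begin{theorem}[Alexandroff \cite{Ale32}]\label{thm:alex}
A closed nowhere dense set $K\subset\R^d$ satisfies $\dim K\le d-2$ if and only if $O\setminus K$ is connected for every connected open set $O\subset\R^d$.
\end{theorem}

\begin{lemma}\label{lem:dimU}
$\dim F\le d-2$ if and only if $U$ is connected.
\end{lemma}
\begin{proof}
The ``only if'' part is Theorem~\ref{thm:alex} with $O=\R^d$. Conversely, suppose that $U$ is connected. Fix $x_0\in U$ and paths $\gamma_l$ in $U$ from $x_0$ to $x_0+\mathbf e_l$, $1\le l\le d$. By~\eqref{eq:U}, neighboring points of the grid $A^{-n}(x_0+\Z^d)$ are joined in $U$ by translates of the paths $A^{-n}\gamma_l$, whose diameters tend to zero.

Let $O$ be connected and open, and let $x,y\in O\cap U$. Take a path in $O$ from $x$ to $y$, and follow it closely by a walk in the above grid. For large $n$, this gives a path in $O\cap U$ whose ends can be joined to $x$ and $y$ by segments in $O\cap U$. So $O\cap U$ is connected, and Theorem~\ref{thm:alex} applies.
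\end{proof}

\subsection{Periods of the complement}

Write $x\approx y$ if $x,y$ lie in the same component of $U$. Call $z\in\Z^d$ a \emph{period} if $x\approx x+z$ for some $x\in U$. Let $V$ be the set of $v\in\R^d$ such that $x\approx y$ whenever $x,y\in U$ and $y-x\in\R v$.

\begin{lemma}\label{lem:period}
The set $V$ is a linear subspace. If $z$ is a period and $z=\sum_\lambda z_\lambda$ is its decomposition along the eigenspaces of $A$, then every $z_\lambda$ lies in $V$.
\end{lemma}
\begin{proof}
Clearly $V$ is closed under scalar multiplication. Let $v,v'\in V$, and let $x$ and $y=x+t(v+v')$ lie in $U$. As $U$ is open and dense, there is a small vector $\xi$ with $x+\xi\approx x$, $y+\xi\approx y$ and $x+\xi+tv\in U$. Then $x+\xi\approx x+\xi+tv\approx y+\xi$, so $v+v'\in V$.

Now let $z$ be a period. There is a path $\gamma:\R\to U$ with $\gamma(t+1)=\gamma(t)+z$, and then $\gamma(t)-tz$ is bounded. We use induction on the eigenvalue $\lambda$, so assume that $z_\nu\in V$ for all eigenvalues $\nu<\lambda$. Let $x$ and $y=x+\tau z_\lambda$ lie in $U$. Choose $m_n\in\Z^d$ such that $x_n=A^{-n}(\gamma(0)+m_n)$ tends to $x$, and put $y_n=A^{-n}(\gamma(\tau\lambda^n)+m_n)$. By~\eqref{eq:U}, $x_n\approx y_n$. Moreover,
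\[
y_n=x+\tau\sum_\nu(\lambda/\nu)^nz_\nu+o(1)=y+v_n+o(1),
\]
where $v_n=\tau\sum_{\nu<\lambda}(\lambda/\nu)^nz_\nu\in V$. For large $n$, the point $y_n-v_n$ is close to $y$ and so lies in $U$. Hence $x\approx x_n\approx y_n\approx y_n-v_n\approx y$.
\end{proof}

Let $W$ be the span of the vectors $z_\lambda$ for all periods $z$. These vectors have integer entries, since $A$ is diagonal. As $W\subset V$, property (1) of Theorem~\ref{thm:dim} holds. It follows that the set of periods is exactly
\[
\Lambda=W\cap\Z^d,
\]
and that every component of $U$ is invariant under $\Lambda$. Also $A\Lambda\subset\Lambda$, and the rank of $\Lambda$ is $\dim W$.

The next lemma adapts the pigeonhole argument of \cite[Theorem 2.2]{LLR13}.

\begin{lemma}\label{lem:bounded}
If a component $C$ of $U$ meets the cubes $a+[0,1]^d$ and $b+[0,1]^d$, where $a,b\in\Z^d$, then $b-a$ is within distance $\det A-1$ of $\Lambda$.
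\end{lemma}
\begin{proof}
Let $J$ be the set of $a\in\Z^d$ whose cube meets $C$. Since $C$ is open, it meets the interior of each such cube. Suppose that $a,b\in J$ and $b-a=Az$ with $z\in\Z^d$. Pick $h\in\N\setminus\D$. The open box $G=A^{-1}(h+(0,1)^d)$ lies in $U$. The connected set $A^{-1}(C-a+h)$ also lies in $U$, and it meets both $G$ and $G+z$. So $z\in\Lambda$, and hence $b-a\in\Lambda$.

Thus each of the $\det A$ cosets of $A\Z^d$ meets $J$ in at most one coset of $\Lambda$, and the image of $J$ in $\Z^d/\Lambda$ has at most $\det A$ elements. Since $C$ is connected, any two of these elements are linked within this image by steps of norm at most one. A shortest such chain has at most $\det A-1$ steps.
\end{proof}

Lemma~\ref{lem:bounded} gives property (2) of Theorem~\ref{thm:dim}. As $U$ is dense, (1) and (2) show that $U$ is connected if and only if $W=\R^d$.

\begin{remark}\label{rem:walls}
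Let $W\ne\R^d$ and let $C$ be a component of $U$. By (2), $C+W$ is a cylinder over a bounded open subset of $\R^d/W$. By (1), $(C+W)\cap U=C$, so the boundary of this cylinder lies in $H$. For $d=3$, therefore, $\dim F=2$ if and only if $H$ contains the boundary of a non-empty bounded open set, the boundary of an open tube with bounded cross-section and rational direction, or a plane with rational normal.
\end{remark}

\subsection{A finite test}

It remains to certify that $U$ is disconnected. We use a version of the recursion for admissible vectors in \cite[Section 4]{LLR13}. In the present setting the recursion may produce infinite sets, and we control them modulo $\Lambda$.

For $b\in\Z^d$, call $A^{-n}(b+[0,1]^d)$ the \emph{$n$-box} of $b$. It lies in the unit cube $\beta_n(b)+[0,1]^d$, where $\beta_n(b)=\lfloor A^{-n}b\rfloor$ is taken coordinatewise. We say that $b$ is \emph{$n$-vacant} if its $n$-box is not one of the boxes which make up $Q_n+\Z^d$. Looking at the digits of $b$, we see that $\beta_{n+1}=\beta_1\circ\beta_n$ and
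\begin{equation}\label{eq:vacant}
b\text{ is $(n+1)$-vacant}\iff b\text{ is $n$-vacant or $\beta_n(b)$ is $1$-vacant}.
\end{equation}

Let $\Sigma=\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$. A sequence of $n$-vacant points with steps in $\Sigma$ gives a path in $U$ through the centers of their $n$-boxes. Conversely, a path in $U$ misses $Q_n+\Z^d$ for all large $n$. After a small perturbation it passes from box to box through $(d-1)$-dimensional faces, and so it gives such a sequence.

An \emph{$n$-walk} is a sequence $b_0,\dots,b_m$ in $\Z^d$ with $m\ge2$ and steps in $\Sigma$, such that $b_1,\dots,b_{m-1}$ are $n$-vacant. Let $P_n$ be the set of differences $\beta_n(b_m)-\beta_n(b_0)$ over all $n$-walks. In particular $P_0=\varnothing$.

For $P\subset\Z^d$, a \emph{$P$-chain} is a sequence $a_0,\dots,a_k$ in $\Z^d$ such that either
\begin{itemize}
\item $k=1$ and $a_1-a_0\in P$, or
\item $k\ge2$, all steps lie in $P\cup\Sigma$, and $a_1,\dots,a_{k-1}$ are $1$-vacant.
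\end{itemize}
Let $\Phi(P)$ be the set of differences $\beta_1(a_k)-\beta_1(a_0)$ over all $P$-chains.

\begin{lemma}\label{lem:rec}
$P_{n+1}=\Phi(P_n)$ for all $n\ge0$.
\end{lemma}
\begin{proof}
Divide an $(n+1)$-walk at each interior point $b$ for which $\beta_n(b)$ is $1$-vacant. By~\eqref{eq:vacant}, each piece is a single step or an $n$-walk. If no division occurs, the whole sequence is an $n$-walk. In either case, the images under $\beta_n$ of the ends of the pieces form a $P_n$-chain.

Conversely, let $a_0,\dots,a_k$ be a $P_n$-chain. Its step from $a_t$ to $a_{t+1}$ is realized by an $n$-walk or a single step from $\beta_n^{-1}(a_t)$ to $\beta_n^{-1}(a_{t+1})$; here we translate by $A^n\Z^d$, which preserves $n$-vacancy. For $0<t<k$, the block $\beta_n^{-1}(a_t)$ is connected by steps in $\Sigma$ and consists of $(n+1)$-vacant points. Joining the pieces inside these blocks gives an $(n+1)$-walk.
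\end{proof}

Since $\Phi$ is monotone and chains are finite, the sets $P_n$ increase, and $P_\infty=\bigcup_nP_n$ is the smallest set $P$ with $\Phi(P)\subset P$.

\begin{lemma}\label{lem:cosets}
$P_\infty$ is a non-empty finite union of cosets of $\Lambda$.
\end{lemma}
\begin{proof}
A constant $1$-walk shows that $0\in P_1$. Let $b_0,\dots,b_m$ be an $n$-walk and put $p=\beta_n(b_m)-\beta_n(b_0)$. The interiors of the $n$-boxes of $b_1,\dots,b_{m-1}$ lie in one component $C$ of $U$. By Lemma~\ref{lem:bounded}, $p$ is within distance $\det A+1$ of $\Lambda$. So $P_\infty$ meets only finitely many cosets.

Let $z\in\Lambda$. As $C+z=C$, a path in $U$ joins the $n$-box of $b_1$ to the translate by $z$ of the $n$-box of $b_{m-1}$. For large $n'$, this path gives a sequence of $n'$-vacant points. All $n'$-boxes inside an $n$-vacant box are $n'$-vacant. We may therefore extend the sequence at its two ends, using sub-boxes to imitate the step from $b_0$ to $b_1$ and the translate of the step from $b_{m-1}$ to $b_m$. The result is an $n'$-walk showing that $p+z\in P_{n'}$.
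\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Only decidability remains. The set $U$ is connected if and only if $\mathbf e_1,\dots,\mathbf e_d$ are periods. This happens if and only if, for each $l$, there are $n$ and $b$ such that a sequence of $n$-vacant points with steps in $\Sigma$ joins $b$ to $b+A^n\mathbf e_l$. So a search confirms connectedness whenever it holds.

Next, $U$ is disconnected if and only if there are a subgroup $L\subset\Z^d$ of rank less than $d$ with $AL\subset L$, and a finite union $P$ of cosets of $L$, such that $\Phi(P)\subset P$. Indeed, if $U$ is disconnected, we take $L=\Lambda$ and $P=P_\infty$. If $U$ is connected, then $P_\infty=\Z^d$ by Lemma~\ref{lem:cosets}, and no such $P$ can contain $P_\infty$.

For given $L$ and $P$, the inclusion $\Phi(P)\subset P$ can be checked. By translation under $A\Z^d$, it says that every $P$-chain starting in $\N$ ends in $AP+\N$. The sets $P$ and $AP+\N$ are finite unions of cosets of $AL$, and $1$-vacancy is invariant under $AL$. We may thus explore the chains in $\Z^d/AL$, where each point has finitely many successors. The exploration either leaves the finite set $(AP+\N)/AL$ or runs out of new points.

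So a search over the pairs $(L,P)$ confirms disconnectedness whenever it holds. We run the two searches in parallel.
\end{proof}

\section{Local cut points of connected sponges}

From now on $F$ is connected. Every cell is then a Peano continuum, and connected open subsets of $F$ are arcwise connected. For a word $u$ and an integer $r\ge1$, put
\[
X_u=\vp_u^{-1}(F),\qquad T_r(u)=\{\delta(u,v):v\in B_r(u)\}.
\]
We call $T_r(u)$ the \emph{$r$-type} of $u$. The following facts are immediate from the definitions and~\eqref{eq:delta}.

\begin{enumerate}
\item[(N1)] If $\|\delta(u,v)\|>r$, then $\|\delta(ui,vj)\|>2r$ for all $i,j\in\D$.
\item[(N2)] $T_r(ui)$ is determined by $T_r(u)$ and $i$. So the finite set of $r$-types of the words with a given prefix can be computed.
\item[(N3)] $X_u\cap\Int I_r$ is determined by $T_r(u)$.
\item[(N4)] If $u\prec w$, then $\vp_w(I_r)\subset\vp_u(I_r)$.
\end{enumerate}

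By (N1), the sets $Y(u,w)$ increase as $w$ is extended, so they all contain the ring cells of $u$. Note also that $Y(u,w)\cap F_w=\varnothing$. The proof below pumps a word along a repeated configuration, as is done for cut points of GSCs in~\cite{RWX}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Whether $uw'$ cuts $u$ depends only on $T_2(u)$ and $w'$. By (N2), every $2$-type occurs for a word of length less than $2^{5^d}$. We may therefore ignore the bound on $|u|$.

Suppose that $x$ is a local cut point. By local connectedness, there is a connected open set $O\ni x$ such that $O\setminus\{x\}$ has distinct components $C_1,C_2$. For $t=1,2$, pick $y_t\in C_t$ and an arc in $O$ from $x$ to $y_t$. Apart from $x$, this arc lies in $C_t$. Fix an infinite word all of whose prefixes $w$ satisfy $x\in F_w$. Let $u$ be a prefix so long that $S(u)\subset O\setminus\{y_1,y_2\}$.

Follow the arc from $x$ to $y_t$ until it first meets a cell $F_{v_t}$ of level $|u|$ with $v_t\notin B_1(u)$. This cell touches a cell indexed by $B_1(u)$, so it is a ring cell. It is connected, lies in $O\setminus\{x\}$ and meets $C_t$, so it lies in $C_t$. The two ring cells are joined through $x$ in $S(u)$. But $Y(u,w)\subset O\setminus\{x\}$ for every longer prefix $w$, so every such $w$ cuts $u$.

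Conversely, suppose that $w$ cuts $u$ with $|w|=|u|+k_d$, and let $F_{v_1},F_{v_2}$ be the two ring cells involved. Call a word $w'\succ u$ \emph{admissible} if these cells lie in different components of $Y(u,w')$. The \emph{state} of an admissible word $w'$ is the following labeling of the points $z\in\{-2,\dots,2\}^d$.
\begin{itemize}
\item If $z\notin T_2(w')$, the label is ``empty''.
\item If $z\in T_1(w')$, the label is ``core''.
\item Otherwise $z$ is the position of a ring cell of $w'$, and its label is a number naming the component of $Y(u,w')$ which contains that cell. The numbers $1$ and $2$ are reserved for the components containing $F_{v_1}$ and $F_{v_2}$. The others are assigned in order of appearance.
\end{itemize}
There are at most $k_d$ states. By (N1), $Y(u,w'i)$ is obtained from $Y(u,w')$ by adding the cells $F_{vj}$ with $v\in B_1(w')$ and $vj\notin B_1(w'i)$. These new cells include all ring cells of $w'i$, and they meet $Y(u,w')$ only in ring cells of $w'$. Hence the state of $w'$ and the digit $i$ determine whether $w'i$ is admissible and, if it is, its state.

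The $k_d+1$ words $w'$ with $u\prec w'\prec w$ are admissible, so two of them have the same state. Repeating the segment between them gives an infinite word extending $u$, all of whose prefixes $w'\succ u$ are admissible. Let $x$ be the common point of their cells.

The set $S(u)$ is a neighborhood of $x$ in $F$, and it contains an arc from $F_{v_1}$ to $F_{v_2}$. If $x$ were not a local cut point, we could reroute this arc in a small connected open neighborhood of $x$, obtaining a path in $S(u)\setminus\{x\}$. That path has positive distance from $x$, so it lies in $Y(u,w')$ for all long prefixes $w'$. This contradicts admissibility.
\end{proof}

We record a consequence, which is a form of linear local connectedness adapted to the grid.

\begin{lemma}\label{lem:llc}
Suppose that $F$ has no local cut points. For each integer $r\ge1$ there is an integer $r^*>r$ such that, for every word $u$,
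\begin{enumerate}
\item any two points of $X_u\cap I_r$ are joined by a path in $X_u\cap I_{r^*}$;
\item any two points of $X_u\setminus I_{r^*}$ are joined by a path in $X_u\setminus I_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon\in(0,1)$ be a lower bound for the distances between $F$ and $F+z$, $z\in\Z^d\setminus\E$. Choose $m$ with $(2r+1)2^{-m}<\varepsilon$, and put $r^*=r+2N^{m+k_d}$. If $|u|<m+k_d$, then $X_u\subset I_{r^*}$ and both claims are trivial. Otherwise, let $w$ and $w_0$ be the prefixes of $u$ of lengths $|u|-m$ and $|u|-m-k_d$.

(1) Two points of $F\cap\vp_u(I_r)$ are at distance less than $\varepsilon$ after applying $\vp_w^{-1}$. So they lie in intersecting cells of level $|w|$. The union of these two cells is path connected and lies in $\vp_u(I_{r^*})$.

(2) Since $\vp_{w_0}(I_1)\subset\vp_u(I_{r^*})$, two points of $F\setminus\vp_u(I_{r^*})$ lie in cells of level $|w_0|$ indexed outside $B_1(w_0)$. Join these cells by a walk in $\Gamma_{|w_0|}$. Each visit of the walk to $B_1(w_0)$ is preceded and followed by ring cells of $w_0$ lying in one component of $S(w_0)$. By Theorem~\ref{thm:local} and the first paragraph of its proof, $w$ does not cut $w_0$. So these ring cells can be joined in $Y(w_0,w)$.

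The two points are thus joined in the union of the cells of level $|w|$ indexed outside $B_1(w)$. This union misses $\vp_w(\Int I_1)$, which contains $\vp_u(I_r)$ because $2^m>r$.
\end{proof}

\section{Planarity of sponges without local cut points}

In this section and the next, $F$ is connected and has no local cut points. Removing a finite set from a connected open subset of $F$ therefore leaves it connected. If $F$ embeds in the sphere $S^2$, then it is planar, since the image of a proper cell omits a point. We need two results about subsets of the sphere.

\begin{theorem}[Claytor \cite{Cla34}; see also \cite{Tho04}]\label{thm:claytor}
A Peano continuum without cut points embeds in $S^2$ if and only if it contains no homeomorphic copy of the graphs $K_5$ and $K_{3,3}$.
\end{theorem}

\begin{theorem}[Richter and Thomassen \cite{RT02}]\label{thm:RT}
Let $K$ be a Peano continuum which is not separated by any set of at most two points. If $f_1,f_2:K\to S^2$ are embeddings, then $f_2=h\circ f_1$ for some homeomorphism $h$ of $S^2$.
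\end{theorem}

\subsection{The obstruction to planarity}

The next proof is van Kampen's parity argument, carried out on the Hata graphs.

\begin{proposition}\label{prop:obstruction}
If $F$ is not planar, then its $n$-th crossing system has no solution for large $n$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:claytor}, $F$ contains a copy $G$ of $K_5$ or $K_{3,3}$. Take $n$ so large that cells of level $n$ which meet disjoint closed edges of $G$, or which contain distinct vertices, are disjoint. For each vertex $a$, choose $u_a\in\D^n$ with $a\in F_{u_a}$. For each edge $P=ab$, choose a walk in $\Gamma_n$ from $u_a$ to $u_b$ all of whose cells meet $P$.

Suppose that $(\kappa,\mu)$ is a solution. For a vertex $c\notin P$, let $\mu(P;c)$ be the sum of $\mu(u,u';u_c)$ over the steps $(u,u')$ of the walk for $P$. Write $\kappa(a,c)$ for $\kappa(u_a,u_c)$. If $P=ab$ and $P'=cc'$ are disjoint edges, then summing~\eqref{eq:C2} over the steps of both walks gives
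\[
\mu(P;c)+\mu(P;c')+\mu(P';a)+\mu(P';b)=\kappa(a,c)+\kappa(a,c')+\kappa(b,c)+\kappa(b,c').
\]
By~\eqref{eq:C1}, the right side is symmetric in $P$ and $P'$. Add these equations over all unordered pairs of disjoint edges. For $c\notin P$, exactly two edges at $c$ are disjoint from $P$. So the left sides add up to $0$.

The sum of the right sides is the same for all $\kappa$ satisfying~\eqref{eq:C1}. Indeed, changing both $\kappa(a,c)$ and $\kappa(c,a)$ affects one term for each pair of disjoint edges $P\ni a$, $P'\ni c$, and there are $4$ or $6$ such pairs. To evaluate the sum, place the vertices in order around a circle, alternating the two classes in the case of $K_{3,3}$. Let $\kappa(a,c)=1$ exactly when $a$ precedes $c$. The right side is then $1$ exactly when the chords $ab$ and $cc'$ cross. There are five crossing pairs for $K_5$ and three for $K_{3,3}$. The sum is therefore $1$, a contradiction.
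\end{proof}

\subsection{Winding numbers are locally determined}

In this subsection and the next, we fix an embedding $f:F\to S^2$. With the notation of Lemma~\ref{lem:llc}, put
\[
r_0=1^*,\qquad r_1=r_0+1,\qquad r_2=r_1^*,\qquad M=(r_2+1)^*+1.
\]
Choose a word $o$ so long that there is a point $x_\infty\in F\setminus\vp_o(I_{r_2})$, and let $\W$ be the set of words with prefix $o$. By (N4),
\begin{equation}\label{eq:infty}
x_\infty\notin\vp_u(I_{r_2})\qquad\text{for all }u\in\W.
\end{equation}
Identify $S^2\setminus\{f(x_\infty)\}$ with $\C$.

We write $\Delta$ for the diagonal and $s(x,y)=(y,x)$, and we let the maps $\vp_u$ act on pairs coordinatewise. For a path $c=(c_1,c_2)$ in $(F_o\times F_o)\setminus\Delta$, let $\pi\theta(c)$ be the total change of the argument of $f(c_1)-f(c_2)$. The number $\theta(c)$ is additive under concatenation, and it is invariant under $s$ and under homotopies with fixed ends. If $c$ is a loop, then $\wind(c)=\theta(c)/2$ is an integer.

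For $e\in\E$ and $z\in\Z^d$, put
\[
Z(e,z)=\big((F\cup(F+e))\times(F+z)\big)\setminus\Delta.
\]

\begin{lemma}\label{lem:Z}
The set $Z(e,z)$ is path connected.
\end{lemma}
\begin{proof}
Let $(x,y),(x',y')\in Z(0,z)$, and pick $x''\in F\setminus\{y,y'\}$. Since $F$ minus a point is path connected, we can move $x$ to $x''$ avoiding $y$, then $y$ to $y'$ avoiding $x''$, and then $x''$ to $x'$ avoiding $y'$. So $Z(0,z)$ is path connected. In general, $Z(e,z)$ is the union of $Z(0,z)$ and a translate of $Z(0,z-e)$. These two sets meet because $F\cap(F+e)\ne\varnothing$.
\end{proof}

The following lemma is the key to Theorem~\ref{thm:planar}.

\begin{lemma}\label{lem:wind}
Let $u,u',v\in\W$ have equal length, with $u\sim u'$. Put $e=\delta(u,u')$ and $z=\delta(u,v)$, and let $c$ be a loop in $Z(e,z)$.
\begin{enumerate}
\item If $\|z\|>r_1$, then $\wind(\vp_u c)=0$.
\item If $\|z\|\le r_1$, then the parity of $\wind(\vp_uc)$ depends only on $c$ and $T_M(u)$.
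\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $F\cup(F+e)\subset I_1$, while $F+z$ misses $I_{r_0}$. So $Z(e,z)$ is the whole product, and it suffices to treat the loops $(c_1,y)$ and $(x,c_2)$ with fixed $x\in F$ and $y\in F+z$. By~\eqref{eq:infty} and Lemma~\ref{lem:llc}(2), a path in $F$ joins $\vp_u(y)$ to $x_\infty$ and avoids $\vp_uc_1$. So the first loop has winding number zero. In the same way, $\vp_u(x)$ lies outside $\vp_v(I_{r_0})$, so a path joins it to $x_\infty$ avoiding $F_v$. Hence the second loop has winding number zero too.

(2) Now $c_1$ and $c_2$ lie in $X_u\cap I_{r_1}$. We construct a point $\xi$ and a continuum $K$ which, by (N3), depend only on $T_M(u)$.

The connected set $X_u$ has points inside and outside $I_{r_2}$, so we can choose $\xi\in X_u\cap(I_{r_2+1}\setminus I_{r_2})$. By Lemma~\ref{lem:llc}(1), the set $X_u\cap I_{r_2+1}$ lies in one component $O$ of $X_u\cap\Int I_M$. This component is open in $X_u$. Let $K$ be the union of those translates $F+t$, $t\in T_M(u)$, which meet $O$. Then $K$ is a Peano continuum containing $O$, and hence containing $c_1$, $c_2$ and $\xi$.

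We claim that no finite set separates $K$. Let $J$ be the union of all finite intersections of two of the translates forming $K$. The set $O\setminus J$ is connected, and each of the translates meets it. So the translates cannot be divided into two groups such that all intersections between the groups are finite. Any two of them are thus linked by a chain in which consecutive members have infinite intersection. As no finite set separates a single translate, the claim follows.

For a point $\zeta\in S^2$ lying on neither $f\vp_uc_1$ nor $f\vp_uc_2$, let $w_u(\zeta)$ be the parity of the winding number of this pair of loops, computed in the plane $S^2\setminus\{\zeta\}$. It does not depend on the homeomorphism used to identify that plane with $\C$, since the winding number is an isomorphism from $H_1(\C^2\setminus\Delta)$ to $\Z$. It is also locally constant in $\zeta$. By Lemma~\ref{lem:llc}(2), a path in $X_u\setminus I_{r_1}$ joins $\xi$ to $\vp_u^{-1}(x_\infty)$. Therefore
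\[
\wind(\vp_uc)\equiv w_u(f\vp_u(\xi))\pmod 2.
\]

Let $\tilde u\in\W$ be another word as in the statement, with the same $M$-type. By Theorem~\ref{thm:RT}, the embeddings $f\vp_u$ and $f\vp_{\tilde u}$ of $K$ differ by a homeomorphism of $S^2$. This homeomorphism matches the two pairs of loops and the two images of $\xi$. Hence $w_u(f\vp_u(\xi))=w_{\tilde u}(f\vp_{\tilde u}(\xi))$.
\end{proof}

\subsection{Construction of an automatic solution}

\begin{proposition}\label{prop:auto}
If $F$ is planar, then there is an automatic solution.
\end{proposition}
\begin{proof}
Adding the prefix $o$ to all words does not change the relation $\sim$. So it suffices to define $\kappa$ and $\mu$ on words in $\W$.

\textbf{Step 1: choice of paths.} Fix distinct points $p,q\in F$. For $u,v\in\W$ of equal length, put
\[
\omega(u,v)=\begin{cases}(\vp_u(p),\vp_v(p)),&u\ne v,\\ (\vp_u(p),\vp_u(q)),&u=v.\end{cases}
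\]
This is a point of $(F_u\times F_v)\setminus\Delta$. For $u\sim u'$, choose a path $\gamma(u,u')$ in $F_u\cup F_{u'}$ from $\vp_u(p)$ to $\vp_{u'}(p)$. Using Lemma~\ref{lem:Z}, choose also the following paths.
\begin{itemize}
\item For $i,j\in\D$, a path $\sigma(u,v;i,j)$ in $(F_u\times F_v)\setminus\Delta$ from $\omega(u,v)$ to $\omega(ui,vj)$.
\item A path $\rho(u,v)$ in $(F_u\times F_v)\setminus\Delta$ from $\omega(u,v)$ to $s\,\omega(v,u)$. We take it to be constant when $u\ne v$.
\item For $u\sim u'$, a path $\eta(u,u';v)$ in $((F_u\cup F_{u'})\times F_v)\setminus\Delta$ from $\omega(u,v)$ to $\omega(u',v)$. We take it to be $(\gamma(u,u'),\vp_v(p))$ when $F_v$ misses $F_u\cup F_{u'}$.
\end{itemize}
We make these choices so that the image of each path under $\vp_u^{-1}$ depends only on $\delta(u,u')$, $\delta(u,v)$ and the digits $i,j$, as far as these occur in its description. This is possible because the same is true of its ends and of the set containing it.

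\textbf{Step 2: the solution.} Let $\pi\alpha(o,o)$ be an argument of $f\vp_o(p)-f\vp_o(q)$, and define recursively
\[
\alpha(ui,vj)=\alpha(u,v)+\theta(\sigma(u,v;i,j)).
\]
Then $\pi\alpha(u,v)$ is an argument of $f(x)-f(y)$, where $(x,y)=\omega(u,v)$. Exchanging $x$ and $y$ changes the argument by $\pi$. So the formulas
\begin{align*}
2\kappa(u,v)&=\alpha(u,v)+\theta(\rho(u,v))-\alpha(v,u)-1,\\
2\mu(u,u';v)&=\alpha(u,v)+\theta(\eta(u,u';v))-\alpha(u',v)
\end{align*}
define integers $\kappa$ and $\mu$. For $u\ne v$, we have
\begin{equation}\label{eq:alpha}
\alpha(u,v)-\alpha(v,u)=2\kappa(u,v)+1.
\end{equation}
Hence $\kappa(u,v)+\kappa(v,u)=-1$, which gives~\eqref{eq:C1}.

Let $u,u',v,v'$ be as in~\eqref{eq:C2}. The product of the paths $\gamma(u,u')$ and $\gamma(v,v')$ maps a square into the complement of $\Delta$. So $\theta$ vanishes on its boundary, that is,
\[
\theta(\eta(u,u';v))+\theta(\eta(v,v';u'))-\theta(\eta(u,u';v'))-\theta(\eta(v,v';u))=0.
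\]
Substituting the definition of $\mu$ and using~\eqref{eq:alpha}, we obtain
\[
\begin{split}
&\mu(u,u';v)+\mu(v,v';u')-\mu(u,u';v')-\mu(v,v';u)\\
&\qquad+\kappa(u',v)-\kappa(u,v)-\kappa(u',v')+\kappa(u,v')=0.
\end{split}
\]
Modulo $2$, this is~\eqref{eq:C2}.

\textbf{Step 3: the automata.} Suppose that $ui\sim u'i'$, so that $u\sim u'$. Denoting reversed paths by bars, the definitions give
\begin{align*}
\mu(ui,u'i';vj)-\mu(u,u';v)&=\wind\Big(\sigma(u,v;i,j)\cdot\eta(ui,u'i';vj)\cdot\overline{\sigma(u',v;i',j)}\cdot\overline{\eta(u,u';v)}\Big),\\
\kappa(ui,vj)-\kappa(u,v)&=\wind\Big(\sigma(u,v;i,j)\cdot\rho(ui,vj)\cdot\overline{s\,\sigma(v,u;j,i)}\cdot\overline{\rho(u,v)}\Big).
\end{align*}
Put $e=\delta(u,u')$ and $z=\delta(u,v)$. By Step 1 and~\eqref{eq:delta}, the first loop is the image under $\vp_u$ of a loop in $Z(e,z)$ which depends only on $e,z,i,i',j$. Lemma~\ref{lem:wind} shows that its winding number is zero if $\|z\|>r_1$, and that otherwise its parity is determined by these data and $T_M(u)$.

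To the triple $(u,u',v)$ we attach the state
\[
\big(T_M(u),\ e,\ \hat z,\ \mu(u,u';v)\bmod2\big),
\]
where $\hat z=z$ if $\|z\|\le r_1$, and $\hat z$ is the symbol ``far'' otherwise. All triples with $u\not\sim u'$ share one further state. There are finitely many states. By (N1), (N2), \eqref{eq:delta} and the previous paragraph, the state of $(ui,u'i',vj)$ is determined by the state of $(u,u',v)$ and the digits $i,i',j$. So a finite automaton computes $\mu\bmod2$. The same argument with $e=0$ applies to $\kappa\bmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Proposition~\ref{prop:auto} shows that (1) implies (3). Clearly (3) implies (2), and Proposition~\ref{prop:obstruction} shows that (2) implies (1).

By~\eqref{eq:delta}, the relation $\sim$ is recognized by a finite automaton, which records $\delta(u,v)$ as long as it stays in $\E$. Given automata for $\kappa$ and $\mu$, we can therefore build finite automata accepting the tuples of words which violate~\eqref{eq:C1} or~\eqref{eq:C2}, and test whether they accept anything. So we can check whether a given pair of automata is an automatic solution.

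Now search in parallel for an automatic solution and for an $n$ whose crossing system has no solution. By the equivalence just proved, exactly one of the two searches succeeds.
\end{proof}

\section{Carpets in higher dimensions}

We prove Proposition~\ref{prop:carpet}. (For $d\le3$ it is not needed: Theorem~\ref{thm:dim} suffices.) Assume that $F$ is planar, and regard it also as a subset of $S^2$. Then $\dim F=2$ if $F$ has an interior point in $S^2$, and $\dim F=1$ otherwise \cite[Section 1.8]{Eng78}. We give a finite certificate for each case.

\begin{lemma}\label{lem:dim1}
A sponge $F$ satisfies $\dim F\le1$ if and only if, for some $n$, the image of $Q_n$ in the torus $\R^d/\Z^d$ is covered by finitely many sets with the following properties: each is a finite union of open boxes with rational vertices, each has diameter less than $1/4$, and no three have a common point.
\end{lemma}
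\begin{proof}
If $\dim F\le1$, then the image of $F$ in the torus has dimension at most one. So it is covered by finitely many open subsets of the torus of diameter less than $1/4$, no three of which meet. By compactness, we may shrink them to finite unions of rational boxes, and these cover the image of $Q_n$ for large $n$.

Conversely, such a cover lifts to a cover of $H=F+\Z^d$ by open sets of diameter less than $1/4$, no three of which meet. Since $H\subset A^{-m}H$, applying $A^{-m}$ gives arbitrarily fine covers of $F$ with the same property.
\end{proof}

In the next lemma, cycles of a graph are taken with coefficients in $\mathbb F_2$, and a \emph{triangle} is a cycle of length three. For each edge $vv'$ of $\Gamma_n$, we fix a path in $F_v\cup F_{v'}$ between $\vp_v(p)$ and $\vp_{v'}(p)$, where $p\in F$. Closed walks in $\Gamma_n$ are then realized by loops in $F$.

\begin{lemma}\label{lem:dim2}
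$\dim F=2$ if and only if there are a word $w$ and an integer $R\ge2N$ with the following property: whenever $u$ has a prefix in $B_R(w)$, every cycle of $\Gamma_{|u|}$ with vertices in $B_{2N}(u)$ is a sum of triangles with vertices in $B_R(u)$.
\end{lemma}
\begin{proof}
Suppose that $F$ contains a round open disk $G\subset S^2$. Taking $G$ small, we can pick $x_\infty\in F\setminus G$, which we regard as the point at infinity. Put $R=(2N)^*+1$, and choose $w$ with $F\cap\vp_w(I_{2R})\subset G$. Let $u$ have a prefix in $B_R(w)$. Then $\Omega=F\cap\vp_u(\Int I_R)$ lies in $G$, so it is open in $S^2$.

A closed walk in $B_{2N}(u)$ is realized by a loop $\ell$ in $F\cap\vp_u(I_{2N})$. Every point outside $\Omega$ can be joined to $x_\infty$ without meeting $\ell$. For points of $F$ this follows from Lemma~\ref{lem:llc}(2), and the other points lie in the connected set $S^2\setminus G$. So $\ell$ has winding number zero about every point outside $\Omega$, and hence it bounds a singular $2$-chain in $\Omega$.

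Subdivide this chain until each simplex has diameter less than the least distance between disjoint cells of level $|u|$. Label each vertex by a cell of that level containing it. All labels belong to $B_R(u)$, and the labels of one simplex pairwise intersect. So the labels along $\ell$ form a sum of triangles in $B_R(u)$. For the same reason, two labelings of the subdivided loop differ by a sum of such triangles. One labeling gives back the original walk: use only $v$ and $v'$ along the path for the edge $vv'$. This proves the property.

Conversely, assume the property. We claim that, for each $m\geq0$, every cycle of $\Gamma_{|w|+m}$ whose vertices have prefix $w$ is a sum of triangles whose vertices $v$ satisfy
\[
\vp_v([0,1]^d)\subset\vp_w\big(I_{R(1-2^{-m})}\big).
\]
This is trivial for $m=0$. Assume it for $m$, and let $c$ be such a cycle at the next level. Deleting the last digit of each vertex gives a cycle $\bar c$, which is a sum of triangles $T$ as in the claim.

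Choose a child $v^+$ of each word $v\in\D^{|w|+m}$. For each edge $vv'$, choose a walk $L(vv')$ from $v^+$ to $v'^+$ among the children of $v$ and $v'$, and extend $L$ linearly. Join each vertex $vi$ of $c$ to $v^+$ by a walk among the children of $v$. These walks express $c+L(\bar c)$ as a sum of cycles, one for each edge of $c$. Also $L(\bar c)=\sum_TL(T)$.

Each of the cycles just obtained lies among the children of at most three pairwise adjacent words. It therefore lies in $B_{2N}(u)$ for any of these children $u$, and $u$ has a prefix in $B_R(w)$. By the property, it is a sum of triangles in $B_R(u)$. After applying $\vp_w^{-1}$, the boxes of their vertices extend at most $R2^{-m-1}$ beyond the box of $u$. This proves the claim.

Suppose now that $F$ has no interior point in $S^2$. The cell $F_w$ is a non-degenerate Peano continuum without cut points, so it contains a simple closed curve $J$. Choose points $y,y'\notin F$ on different sides of $J$, and regard $y'$ as the point at infinity. For large $m$, follow $J$ by a closed walk in $\Gamma_{|w|+m}$ whose vertices have prefix $w$. Its realization is uniformly close to $J$, so it winds an odd number of times about $y$. The realization of any triangle has small diameter, so it has winding number zero. The parity of the winding number is additive on cycles, and this contradicts the claim.
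\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:carpet}]
A cover as in Lemma~\ref{lem:dim1} can be verified in finitely many steps. In Lemma~\ref{lem:dim2}, the condition on $u$ depends only on $T_R(u)$, so a given pair $(w,R)$ can be verified by (N2). We search for both certificates in parallel. Exactly one of the searches succeeds.
\end{proof}

\section{Further remarks}

\subsection{Bara\'nski sponges}

A Bara\'nski sponge is constructed in the same way as $F(A,\D)$, except that the $l$-th side of the unit cube is divided into $N_l$ intervals of possibly unequal lengths; see \cite[Section 6]{DLRWX}. For each $l$, an increasing homeomorphism of $[0,1]$ conjugates the IFS of this division to that of the equal division. The product of these homeomorphisms maps the Bara\'nski sponge onto $F(A,\D)$, as is also shown in~\cite{ZX21}. So Theorem~\ref{thm:main} and the decision procedures of Theorems~\ref{thm:dim}, \ref{thm:local} and~\ref{thm:planar} apply to Bara\'nski sponges without change.

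\subsection{Limits of the method}

For $d\ge4$, a sponge is homeomorphic to the Menger sponge exactly when it is connected, has no local cut points, is not planar, and has dimension one. Our results decide whether the first three conditions hold together, and Lemma~\ref{lem:dim1} confirms the fourth whenever it holds. But Theorem~\ref{thm:dim} only detects dimension $d-1$, so we do not obtain a decision procedure for the Menger sponge when $d\geq4$.

Theorem~\ref{thm:local} has an explicit, though very large, bound on the level to be inspected. The tests for dimension and planarity are proved to terminate, but we have not estimated their running times.

\begin{thebibliography}{99}
\small

\bibitem{Ale32} P. Alexandroff, \emph{Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen}, Math. Ann. \textbf{106} (1932), 161--238.

\bibitem{And58} R. D. Anderson, \emph{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. (2) \textbf{68} (1958), 1--16.

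\bibitem{Ban25} C. Bandt, \emph{Elementary fractal geometry. 4. Automata-generated topological spaces}, Commun. Math. \textbf{33} (2025), no. 2; arXiv:2312.01486.

\bibitem{Cla34} S. Claytor, \emph{Topological immersion of Peanian continua in a spherical surface}, Ann. of Math. (2) \textbf{35} (1934), 809--835.

\bibitem{DLRWX} X.-R. Dai, J. Luo, H.-J. Ruan, Y. Wang and J.-C. Xiao, \emph{Connectedness and local cut points of generalized Sierpi\'nski carpets}, arXiv:2111.00889.

\bibitem{DT20} D. Drozdov and A. Tetenov, \emph{On the connected components of fractal cubes}, arXiv:2002.02920.

\bibitem{Eng78} R. Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{Hat85} M. Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem{Hut81} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

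\bibitem{vK33} E. R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

\bibitem{KK00} M. Kapovich and B. Kleiner, \emph{Hyperbolic groups with low-dimensional boundary}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 647--669.

\bibitem{LLR13} K.-S. Lau, J. J. Luo and H. Rao, \emph{Topological structure of fractal squares}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 73--86.

\bibitem{LR25} J. Luo and H. Rao, \emph{A survey on the topology of fractal squares}, arXiv:2505.00309.

\bibitem{RT02} R. B. Richter and C. Thomassen, \emph{3-connected planar spaces uniquely embed in the sphere}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4585--4595.

\bibitem{RWX} H.-J. Ruan, Y. Wang and J.-C. Xiao, \emph{On the existence of cut points of connected generalized Sierpi\'nski carpets}, arXiv:2204.07706.

\bibitem{Sko98} A. Skopenkov, \emph{On the deleted product criterion for embeddability in $\R^m$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2467--2476.

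\bibitem{TD24} A. Tetenov and D. Drozdov, \emph{On the intersection of fractal cubes}, arXiv:2410.03388.

\bibitem{Tho04} C. Thomassen, \emph{The locally connected compact metric spaces embeddable in the plane}, Combinatorica \textbf{24} (2004), 699--718.

\bibitem{Tut70} W. T. Tutte, \emph{Toward a theory of crossing numbers}, J. Combin. Theory \textbf{8} (1970), 45--53.

\bibitem{Why58} G. T. Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\bibitem{ZX21} Y.-F. Zhang and Y.-L. Xu, \emph{Dimension drop of connected part of slicing self-affine sponges}, arXiv:2110.09711.

\end{thebibliography}

\end{document}
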